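\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\cov}{Cov}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tod}{\stackrel{d}{\to}}

\begin{document}

\title{An Elementary Proof of the Quantile Central Limit Theorem\\
for Markov Chain Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Doss, Flegal, Jones and Neath proved that the sample quantiles of a
  Markov chain are asymptotically Normal when the chain is polynomially
  ergodic of order greater than one.  We give a short proof, valid for
  every initial distribution, which quotes no other central limit
  theorem.  One telescoping identity, used twice, shows that the
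  relevant characteristic functions nearly form a geometric
  progression.  We then deduce the version of the theorem used in
  regenerative simulation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $X=\{X_0,X_1,\ldots\}$ be a Markov chain on $\sX$ with invariant
probability distribution $\pi$, let $g:\sX\to\R$ be measurable, and put
$Y_k=g(X_k)$.  Write $F$ for the distribution function of $g$ under
$\pi$ and fix $0<q<1$.  In Markov chain Monte Carlo (MCMC) the quantile
\[
\xi_q:=\inf\{y:F(y)\ge q\}
\]
is estimated by $\hat\xi_{n,q}:=Y_{n(\lceil nq\rceil)}$, where $Y_{n(j)}$
is the $j$th smallest of $Y_0,\ldots,Y_{n-1}$.  Our only standing
assumption on $F$ is that it has a finite, positive derivative
$f(\xi_q)$ at the point $\xi_q$.  In particular $F(\xi_q)=q$.

Error bars for $\hat\xi_{n,q}$ rest on a central limit theorem (CLT) for
$\sqrt n(\hat\xi_{n,q}-\xi_q)$.  \citet[Theorem~4]{doss:2014} established
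one for chains that are polynomially ergodic of order $m>1$, when $F$ has
a continuous density.  Their proof combines the functional CLT of
\citet{arco:yu:1994} for $\beta$-mixing empirical processes with the
functional delta method.

Other proofs are known.  The shortest of which we are aware is that of
\citet{shar:wend:2013} for stationary strongly mixing sequences; see also
\citet[Lemma~5.1]{sun:lahi:2006}.  It takes the Normal limit from the CLT
of \citet{ibra:1962}, classically proved by a decomposition into large
and small blocks, and transfers it to the quantile by a variance estimate
and a lemma of \citet{ghos:1971}.  \citet{glyn:hend:2022} use the
regenerative structure of Harris chains and obtain essentially tight
conditions.  \citet{robe:2021} treat means and quantiles jointly, under
stronger conditions, through a Bahadur representation.

Each of these arguments needs a substantial theorem about dependent
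sequences or Harris chains.  The proof given here needs only the Markov
property, Taylor's formula, dominated convergence and the theorems of
L\'evy and Slutsky.  It is the textbook proof for independent variables,
in which each new summand multiplies the characteristic function by
roughly $1-\theta^2\sigma^2/(2n)$, together with one identity that
accounts for the dependence.

The ingredients have a history.  Reducing a quantile to a count below a
moving threshold is the classical method for random samples
\citep[Section~2.3.3]{serf:1980}, and it also appears in the regenerative
arguments of \citet{doss:2014} and \citet{glyn:hend:2022}.  Avoiding
blocks by telescoping a function of a dependent sum is the idea behind
the method of \citet{tikh:1980} and the Lindeberg method of
\citet{rio:1997}; see also \citet{dede:rio:2000} and \citet{neum:2013}.
Our argument is a stripped-down relative of these.  For the exponential
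function and bounded summands, the telescoping identity bounds its own
remainder, so no comparison variables, truncation or differential
equation are required.  The resulting estimate is uniform in the
threshold, so no transfer step is required either.

Section~\ref{sec:background} fixes the assumption on the chain.
Section~\ref{sec:clt} states the CLT, and Section~\ref{sec:RS} extends it
to random run lengths and regenerative simulation.
Section~\ref{sec:discussion} compares the proof with earlier ones.  The
whole proof of the main theorem consists of Appendices~\ref{app:cov},
\ref{app:prop} and~\ref{app:clt}.

\section{Background on the Markov chain}
\label{sec:background}

Let $P^n(x,\cdot)$ be the $n$-step kernel of $X$ and let
$\|\lambda\|=\sup_A|\lambda(A)|$ for a signed measure $\lambda$.  The
chain is \textit{polynomially ergodic of order $m$} if there is a
measurable $M:\sX\to[0,\infty)$ with $E_\pi M<\infty$ such that
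\begin{equation}
\label{eq:poly}
\|P^n(x,\cdot)-\pi(\cdot)\|\le M(x)\,n^{-m}
\qquad\text{for all } x\in\sX,\ n\ge1 .
\end{equation}
As usual in MCMC, we take $X$ to be Harris ergodic
\citep{meyn:twee:2009}.  The condition $m>1$ enters only through
\[
b_j:=2j^{-m}E_\pi M,\qquad B:=\sum_{j=1}^\infty b_j<\infty .
\]
A subscript on $E$, $\Pr$ or $\cov$ gives the distribution of $X_0$.

\section{The quantile CLT for Markov chains}
\label{sec:clt}

Set
\[
c_j:=\cov_\pi\left[I(Y_0\le\xi_q),\,I(Y_j\le\xi_q)\right],
\qquad
\sigma^2:=c_0+2\sum_{j=1}^\infty c_j .
\]
Inequality \eqref{eq:cov} below gives $|c_j|\le b_j$ for $j\ge1$.  The
series therefore converges absolutely, and $\sigma^2\ge0$ because it is
the limit of the stationary variance of
$n^{-1/2}\sum_{k<n}I(Y_k\le\xi_q)$.  We read $\mathrm N(0,0)$ as the point
mass at zero, so that $\sigma^2>0$ need not be assumed.

\begin{theorem}
\label{thm:clt}
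Suppose \eqref{eq:poly} holds with $m>1$.  Then, for every initial
distribution,
\[
\sqrt n\,(\hat\xi_{n,q}-\xi_q)\tod
\mathrm N\left(0,\ \sigma^2/[f(\xi_q)]^2\right)
\qquad\text{as } n\to\infty .
\]
\end{theorem}

The event $\hat\xi_{n,q}\le y$ says that at least $nq$ observations are
at most $y$.  This leads us to the centered counts
\[
H_k(y):=I(Y_k\le y)-F(y),\qquad U_n(y):=\sum_{k=0}^{n-1}H_k(y),
\qquad U_0(y):=0 .
\]
The next result is proved in Appendix~\ref{app:prop}, and
Theorem~\ref{thm:clt} is read off from it in Appendix~\ref{app:clt}.

\begin{proposition}
\label{prop:count}
Suppose \eqref{eq:poly} holds with $m>1$.  Then, for every initial
distribution, $U_n(y)/\sqrt n\tod\mathrm N(0,\sigma^2)$ along any
sequence of pairs $(n,y)$ with $n\to\infty$ and $y\to\xi_q$.
\end{proposition}

\section{The quantile CLT for regenerative Markov chains}
\label{sec:RS}

A regenerative simulation has a random length, and \citet{doss:2014}
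handle it by a second, separate argument.  Proposition~\ref{prop:count}
covers this case too, once it is combined with a maximal inequality in
the manner of \citet{ansc:1952}.  The proof is in
Appendix~\ref{app:random}.

\begin{theorem}
\label{thm:random}
Suppose \eqref{eq:poly} holds with $m>1$.  Let $1\le J_n\le T_n$ be
random integers such that $T_n/n\to\mu$ and $(J_n-qT_n)/\sqrt n\to0$ in
probability, where $0<\mu<\infty$ is constant.  Then, for every initial
distribution,
\[
\sqrt n\,(Y_{T_n(J_n)}-\xi_q)\tod
\mathrm N\left(0,\ \frac{\sigma^2}{\mu[f(\xi_q)]^2}\right)
\qquad\text{as } n\to\infty .
\]
\end{theorem}

Now suppose $P(x,\cdot)\ge s(x)Q(\cdot)$ for all $x$, where $Q$ is a
probability measure, $0\le s\le1$ and $E_\pi s>0$.  Start the associated
split chain from $Q$ and let $0=\tau_0<\tau_1<\cdots$ be its regeneration
times.  We use only the basic properties of this construction
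\citep{mykl:1995,hobe:2002}: $X$ still has kernel $P$, the tours
$(X_{\tau_{r-1}},\ldots,X_{\tau_r-1})$ are independent and identically
distributed, and $E_Q\tau_1<\infty$.  Put
\[
D_r:=U_{\tau_r}(\xi_q)-U_{\tau_{r-1}}(\xi_q),
\qquad
\Gamma:=E_QD_1^2\,/\,(E_Q\tau_1)^2 .
\]
The following corollary, proved in Appendix~\ref{app:RS}, contains
Theorem~6 of \citet{doss:2014}.

\begin{corollary}
\label{cor:RS}
Suppose \eqref{eq:poly} holds with $m>1$.  Then
$\Gamma=\sigma^2/E_Q\tau_1<\infty$ and, if $j=q\tau_R+o(\sqrt{\tau_R})$,
\[
\sqrt R\,(Y_{\tau_R(j)}-\xi_q)\tod
\mathrm N\left(0,\ \Gamma/[f(\xi_q)]^2\right)
\qquad\text{as } R\to\infty .
\]
\end{corollary}

\section{Discussion}
\label{sec:discussion}

The contribution of this paper is the proof.  The conclusion of
Theorem~\ref{thm:clt} is known, and so is the sufficiency of
differentiability at $\xi_q$ alone \citep{shar:wend:2013}.

Compared with the proof of \citet{doss:2014}, ours dispenses with
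empirical processes, V-C classes and Hadamard differentiability.  In the
regenerative case it also dispenses with the second moment of the tour
length.  Compared with the proof of \citet{shar:wend:2013}, it dispenses
with Ibragimov's theorem, the variance estimate for the increment of the
empirical distribution function, and Ghosh's lemma.  Their deduction
from those results is short, but it leaves the source of the Normal
limit in a citation.  Here an argument of comparable length produces the
Normal limit as well.

The saving does not come from the Markov assumption.  In the stationary
case we use only \eqref{eq:cov} with summable $b_j$, and the standard
covariance inequality for a strongly mixing sequence gives
\eqref{eq:cov} with $b_j=16\alpha(j)$.  The same lines therefore prove
the quantile CLT for every stationary sequence with
$\sum_j\alpha(j)<\infty$.

On the other hand, the argument does not give weak convergence of the
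whole quantile process, which the empirical process approach does.  Nor
have we tried to reach the weakest conditions of \citet{glyn:hend:2022}.

\appendix

\section{Preliminaries: two consequences of the Markov property}
\label{app:cov}

Throughout the appendices \eqref{eq:poly} holds with $m>1$.  Random
variables may be complex, and $\cov(V,W):=E(VW)-EV\,EW$, with no
conjugation.

Let $W$ be a bounded function of $X_{k+j},X_{k+j+1},\ldots$, where
$k\ge0$ and $j\ge1$, and put $w(x)=E(W\mid X_{k+j}=x)$.  By the Markov
property,
\[
\left|E(W\mid X_0,\ldots,X_k)-E_\pi W\right|
=\left|\int w(x)\,[P^j(X_k,dx)-\pi(dx)]\right|
\le2\|W\|_\infty\min\{1,M(X_k)j^{-m}\} .
\]
Hence, for every bounded function $V$ of $X_0,\ldots,X_k$,
\begin{equation}
\label{eq:cov}
|\cov_\pi(V,W)|\le b_j\,\|V\|_\infty\|W\|_\infty .
\end{equation}
Taking $k=0$ instead, we get, for any initial distribution $\nu$ and any
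bounded function $W$ of $X_j,X_{j+1},\ldots$,
\begin{equation}
\label{eq:start}
|E_\nu W-E_\pi W|\le d_j\|W\|_\infty,
\qquad d_j:=2\int\min\{1,M(x)j^{-m}\}\,\nu(dx) .
\end{equation}
By dominated convergence, $d_j\to0$ as $j\to\infty$.

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:count}}
\label{app:prop}

Suppose first that $X_0\sim\pi$.  Fix $\theta\in\R$, suppress $n$ and $y$
in the notation, and put
\[
Z_k=e^{i\theta U_k/\sqrt n},\qquad
\varphi_k=EZ_k,\qquad
A_k=e^{i\theta H_k/\sqrt n}-1,\qquad
\epsilon=|\theta|/\sqrt n .
\]
Then $|Z_k|=1$, $|A_k|\le\epsilon$ and $Z_{k+1}-Z_k=Z_kA_k$.  We will
show that $\varphi_n\to e^{-\theta^2\sigma^2/2}$.

Since $F$ is continuous at $\xi_q$, we have $E(H_0H_j)\to c_j$ for each
$j\ge0$.  Also $EH_k=0$ and
$A_k=i\theta H_k/\sqrt n-\theta^2H_k^2/(2n)+O(\epsilon^3)$.  Therefore
\begin{equation}
\label{eq:taylor}
nEA_0\to-\theta^2c_0/2,\qquad n\cov(A_0,A_j)\to-\theta^2c_j .
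\end{equation}

Let $W$ be a bounded function of $X_k,X_{k+1},\ldots$.  The telescoping
sum $Z_k=1+\sum_{j=1}^kZ_{k-j}A_{k-j}$ and \eqref{eq:cov} give
\begin{equation}
\label{eq:key}
\cov(Z_k,W)=\sum_{j=1}^k\cov(Z_{k-j}A_{k-j},W),
\qquad\text{and so}\qquad
|\cov(Z_k,W)|\le B\epsilon\|W\|_\infty .
\end{equation}
We use this twice.  First, the choice $W=A_k$ gives
\begin{equation}
\label{eq:step}
\varphi_{k+1}-\varphi_k=E(Z_kA_k)=\varphi_k\,EA_0+\sum_{j=1}^\infty C_{k,j},
\end{equation}
where $C_{k,j}=\cov(Z_{k-j}A_{k-j},A_k)$ for $j\le k$ and $C_{k,j}=0$ for
$j>k$.  By \eqref{eq:cov}, $|C_{k,j}|\le b_j\epsilon^2$.

Second, for $j\le k$ we have $C_{k,j}=E(Z_{k-j}W)$ with
$W=A_{k-j}(A_k-EA_k)$.  Here $\|W\|_\infty\le2\epsilon^2$ and
$EW=\cov(A_0,A_j)$.  Applying \eqref{eq:key} at time $k-j$, and noting
that $|\varphi_{k-j}-\varphi_k|\le j\epsilon$, we obtain
\begin{equation}
\label{eq:factor}
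|C_{k,j}-\varphi_k\cov(A_0,A_j)|
\le|\cov(Z_{k-j},W)|+|\varphi_{k-j}-\varphi_k|\,|EW|
\le2(B+j)\epsilon^3 .
\end{equation}

Now let $\rho=1-\theta^2\sigma^2/(2n)$, which lies in $(0,1]$ for large
$n$.  Since $\varphi_0=1$, \eqref{eq:step} and the definition of
$\sigma^2$ yield
\[
|\varphi_n-\rho^n|
\le\sum_{k=0}^{n-1}|\varphi_{k+1}-\rho\varphi_k|
\le\left|nEA_0+\frac{\theta^2c_0}{2}\right|
+\sum_{j=1}^\infty\left\{\frac1n\sum_{k=0}^{n-1}
\left|nC_{k,j}+\theta^2c_j\varphi_k\right|\right\} .
\]
The first term on the right tends to zero by \eqref{eq:taylor}.  Fix $j$
and consider the average in braces.  Each of its $n$ summands is at most
$2\theta^2b_j$, and by \eqref{eq:taylor} and \eqref{eq:factor} those with
$k\ge j$ tend to zero uniformly in $k$.  Thus the average is at most
$2\theta^2b_j$ and tends to zero.  As $\sum_jb_j<\infty$, dominated
convergence gives $\varphi_n-\rho^n\to0$, that is,
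$E_\pi Z_n\to e^{-\theta^2\sigma^2/2}$.

Finally, let $X_0\sim\nu$ and fix $L\ge1$.  Replacing $U_n$ by
$U_{L+n}-U_L$ changes $Z_n$ by at most $2L\epsilon$, leaves its
stationary mean unchanged, and makes it a function of
$X_L,X_{L+1},\ldots$.  So \eqref{eq:start} gives
$|E_\nu Z_n-E_\pi Z_n|\le2L\epsilon+d_L$.  Let $n\to\infty$ and then
$L\to\infty$, and apply L\'evy's continuity theorem.  \qed

\subsection{Proof of Theorem~\ref{thm:clt}}
\label{app:clt}

Fix $t\ne0$, put $y=\xi_q+t/\sqrt n$, and let $G\sim\mathrm N(0,\sigma^2)$.
We have $\hat\xi_{n,q}\le y$ exactly when $U_n(y)+nF(y)\ge nq$, and
$\sqrt n\,(F(y)-q)\to tf(\xi_q)$.  Since $G+tf(\xi_q)$ has no atom at
zero, Proposition~\ref{prop:count} and Slutsky's theorem give
\[
\Pr\left(\sqrt n\,(\hat\xi_{n,q}-\xi_q)\le t\right)
=\Pr\left(\frac{U_n(y)}{\sqrt n}+\sqrt n\,(F(y)-q)\ge0\right)
\to\Pr\left(\frac{-G}{f(\xi_q)}\le t\right).
\]
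Convergence for all $t\ne0$ implies convergence in distribution.  \qed

\subsection{Proof of Theorem~\ref{thm:random}}
\label{app:random}

We need a maximal inequality.  It is a bounded case of inequalities of
\citet{rio:1995} and \citet{dede:rio:2000}, and we include their
argument, which goes back to \citet{gars:1965}.

\begin{lemma}
\label{lem:max}
For all $y\in\R$ and $\ell\ge1$,
$\ E_\pi\max_{0\le k\le\ell}U_k(y)^2\le8(1+3B)\ell$.
\end{lemma}

\begin{proof}
Let $U_k^*=\max\{U_0,\ldots,U_k\}$ and $\Delta_k=U_k^*-U_{k-1}^*$.  Then
$\Delta_k$ is a function of $X_0,\ldots,X_{k-1}$ with values in $[0,1]$,
and $U_k^*=U_k$ whenever $\Delta_k>0$.  Hence
\[
(U_\ell^*)^2=\sum_{k=1}^\ell\Delta_k(U_k^*+U_{k-1}^*)
\le2\sum_{k=1}^\ell\Delta_kU_k
=2U_\ell^*U_\ell-2\sum_{k=1}^\ell\Delta_k(U_\ell-U_k).
\]
By \eqref{eq:cov}, $|E_\pi[\Delta_k(U_\ell-U_k)]|\le B$ and
$E_\pi U_\ell^2\le(1+2B)\ell$.  Using
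$2U_\ell^*U_\ell\le(U_\ell^*)^2/2+2U_\ell^2$ we find
$E_\pi(U_\ell^*)^2\le4(1+3B)\ell$.  The same bound holds with $-U_k$ in
place of $U_k$, and we add the two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Fix $t\in\R$, put $y=\xi_q+t/\sqrt n$ and write $U_k=U_k(y)$.  For
$0<\delta<\mu$ let $a=\lfloor(\mu-\delta)n\rfloor$ and
$\ell=\lceil2\delta n\rceil+1$.  With probability tending to one, both
$T_n$ and $\lfloor\mu n\rfloor$ lie in $[a,a+\ell]$, and then
\[
|U_{T_n}-U_{\lfloor\mu n\rfloor}|\le2\max_{0\le k\le\ell}|U_{a+k}-U_a| .
\]
The right side is a function of $X_a,X_{a+1},\ldots$.  For $\eta>0$,
\eqref{eq:start}, Markov's inequality and Lemma~\ref{lem:max} show that
it exceeds $\eta\sqrt n$ with probability at most
$d_a+32(1+3B)\ell/(\eta^2n)$.  Letting $n\to\infty$ and then $\delta\to0$
shows that $(U_{T_n}-U_{\lfloor\mu n\rfloor})/\sqrt n\to0$ in probability.
Proposition~\ref{prop:count} now gives
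\begin{equation}
\label{eq:random}
U_{T_n}(y)/\sqrt n\tod\sqrt\mu\,G,\qquad G\sim\mathrm N(0,\sigma^2).
\end{equation}
The event $Y_{T_n(J_n)}\le y$ is the event $U_{T_n}(y)+T_nF(y)-J_n\ge0$,
and
\[
\frac{T_nF(y)-J_n}{\sqrt n}
=\frac{T_n}{n}\,\sqrt n\,(F(y)-q)-\frac{J_n-qT_n}{\sqrt n}
\to\mu tf(\xi_q)\quad\text{in probability}.
\]
For $t\ne0$ the probability of this event therefore tends to
$\Pr(-G/[\sqrt\mu f(\xi_q)]\le t)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:RS}}
\label{app:RS}

Let $\mu=E_Q\tau_1$.  The strong law gives $\tau_R/R\to\mu$, so
Theorem~\ref{thm:random} applies with $T_R=\tau_R$ and $J_R=j$.  It
remains to show that $E_QD_1^2=\mu\sigma^2$.

The $D_r$ are independent and identically distributed, and
\eqref{eq:random} with $t=0$ says that
$R^{-1/2}\sum_{r=1}^RD_r\tod\mathrm N(0,\mu\sigma^2)$.  We finish with the
standard converse to the CLT for random samples.  If $\chi$ is the
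characteristic function of $D_1$, then
$|\chi(R^{-1/2})|^{2R}\to e^{-\mu\sigma^2}$, whence
\[
R\,E_Q\left[1-\cos\frac{D_1-D_2}{\sqrt R}\right]
=R\left(1-|\chi(R^{-1/2})|^2\right)
\le-\log|\chi(R^{-1/2})|^{2R}\to\mu\sigma^2 .
\]
Fatou's lemma gives $E_Q(D_1-D_2)^2<\infty$, and so $E_QD_1^2<\infty$ by
independence.  The law of large numbers now forces $E_QD_1=0$, and the
CLT for random samples forces $E_QD_1^2=\mu\sigma^2$.  \qed

\end{document}
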